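\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}{Assumption}

\newcommand{\U}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\capa}{cap}

\title{Spanning clusters and crossing exponents\\of the three-dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the uniform spanning tree of $\Z^3$ has at least $M$ clusters spanning a cube of side $n$ with probability $\exp\{-\Theta(M^{3/2})\}$, uniformly in $n$ and in all large $M\le n^2$. This is the law that Aizenman predicted for three-dimensional critical percolation. The same methods show that the exponent for $k$ disjoint crossings of an annulus lies between $ck^{3/2}$ and $\frac23k^{3/2}$ for large $k$. In addition, we determine the typical number of spanning clusters and the order of its upper large deviations in every dimension $d\ge4$. In four dimensions the typical number is of order $\log n$, and in all these dimensions the power $d/(d-1)$ is replaced by $4/3$.
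\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a critical planar system, a large box is typically crossed by a bounded number of clusters, and the cost of seeing many is well understood. For percolation, Aizenman \cite{Aiz} proved that $M$ spanning clusters occur with probability $\exp\{-\Theta(M^2)\}$. For random spanning trees, Aizenman, Burchard, Newman and Wilson \cite{ABNW} proved that the exponent for $k$ disjoint crossings of an annulus grows at least quadratically in $k$. Both arguments rely on planarity. In dimension $d$, one can produce $M$ crossings by dividing the box into $M$ parallel tubes, each of aspect ratio $M^{1/(d-1)}$. Aizenman predicted that, for percolation below the upper critical dimension, the resulting cost $\exp\{-\Theta(M^{d/(d-1)})\}$ is the true one. To the best of our knowledge, this law has not been confirmed for any critical model in three dimensions.

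The uniform spanning tree (UST) is a natural model in which to test it. Kozma \cite{Koz} constructed the scaling limit of its branches, which are loop-erased random walks (LERWs), and Angel, Croydon, Hern\'andez-Torres and Shiraishi \cite{ACHS} constructed the scaling limit of the whole tree. See \cite{CLS,HLS,LLS} for recent progress on these objects. Spanning clusters of the UST were first studied by Benjamini \cite{Ben}, who asked whether their number is tight in three dimensions. This was answered positively in \cite{ACHS2}, with a tail bound that is polynomial in $M$. Our purpose is to find the true order of the tail. The main tool is the method of \cite{ACHS}, in which Wilson's algorithm is run on finer and finer scales, and the hittability of the branches already built takes the place of the planar Beurling estimate.

We write $\U$ for the uniform spanning forest of $\Z^d$, $d\ge3$, and $\bP$ for its law. It is a single tree if and only if $d\le4$ \cite{Pem}. Distances and diameters are measured in the supremum norm $\|\cdot\|$. We set $B(x,r)=\{y\in\Z^d:\|y-x\|\le r\}$ and $B(r)=B(0,r)$. A \textbf{cube of side $n$} is a translate of $\Lambda_n=\{1,\dots,n\}^d$, and disjoint paths are always vertex-disjoint. Constants $c,C\in(0,\infty)$ depend only on $d$ and may change from line to line. The main symbols are listed in Appendix~\ref{symbols}.

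\subsection{Spanning clusters of the three-dimensional UST}

A \textbf{spanning cluster} is a connected component of the restriction of $\U$ to $\Lambda_n$ that meets both of the faces $\{x_1=1\}$ and $\{x_1=n\}$. Let $N_n$ be the number of spanning clusters, so that $N_n\le n^{d-1}$. Our main result is as follows.

\begin{thm}\label{main1}
Let $d=3$. There exist $c,C\in(0,\infty)$ such that, for all $n\ge2$ and $1\le M\le n^2$,
\[e^{-CM^{3/2}}\le \bP\left(N_n\ge M\right)\le Ce^{-cM^{3/2}}.\]
\end{thm}

\begin{rem}
The constants in the two exponents are different, and we do not prove that $M^{-3/2}\log\bP(N_n\ge M)$ converges as $n\to\infty$ and then $M\to\infty$. Our methods also say nothing about Bernoulli percolation.
\end{rem}

The lower bound follows Aizenman's tube construction. The upper bound has two parts.

The first part is local: the number of disjoint macroscopic paths in a cube has an exponential moment, uniformly in the size of the cube. Multiscale use of Wilson's algorithm goes back to \cite{Sch,BM} in the plane. In \cite{ACHS} it was combined with the hittability estimates of \cite{Koz,SS} to treat three dimensions. There, walks are started from a fixed net and a union bound controls the event that some branch is hard to hit. Such a union bound loses too much for our purposes. Instead, we keep starting walks from a cell until the tree near that cell has large capacity. Hittability then holds with probability one at every scale, and what has to be estimated is the number of attempts. A second change is that the cells are treated in an order that prevents short branches from joining up into a long path.

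The second part turns this exponential moment into the power $3/2$. We cut the cube into about $M^{3/2}/K$ smaller ones, with $K$ a large constant. If there are $M$ spanning clusters, then the average small cube contains many disjoint crossings. Negative association bounds the probability of this by a product over the small cubes.

\subsection{Crossing exponents}

For integers $1\le r<R$, let $\pi_k(r,R)$ be the probability that $\U$ contains $k$ disjoint paths from $B(r)$ to $\{x:\|x\|\ge R\}$. Power bounds on such probabilities are the hypothesis of the regularity theory in \cite{AB,ABNW}.

\begin{thm}\label{main2}
Let $d=3$. For every $k\ge1$, the limit along integers
\[\gamma_k:=\lim_{t\to\infty}\frac{-\log\left(\limsup_{r\to\infty}\pi_k(r,tr)\right)}{\log t}\]
exists, and the following statements hold.
\begin{enumerate}
\item[(a)] There exist $c>0$ and $k_*<\infty$ such that $\pi_k(r,R)\le(r/R)^{ck^{3/2}}$ for all $k\ge k_*$, $r\ge1$ and $R\ge2r$. In particular, $\gamma_k\ge ck^{3/2}$ for $k\ge k_*$.
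\item[(b)] For every $k\ge1$, it holds that $\gamma_k\le\sum_{j=0}^{k-1}\lfloor\sqrt j\rfloor\le\frac23k^{3/2}$.
\end{enumerate}
\end{thm}

\begin{rem}
In three-dimensional conformal field theory, the lowest scaling dimension among operators of charge $k$ is predicted to grow like $k^{3/2}$ \cite{HORW}, and LERW is believed to be described by such a theory \cite{WF}. Theorem \ref{main2} establishes this rate of growth for the crossing exponents. We neither use nor prove any identification with a field theory.
\end{rem}

\subsubsection{Differences from the two-dimensional case}

In the plane, disjoint crossings are ordered, and each one confines its neighbours. The ordering also leads to determinantal formulae for crossing probabilities \cite{Fom,Ken}. In three dimensions, crossings can pass around one another, and a path obstructs a random walk only if it is sufficiently rough. Fomin's determinant now involves every permutation of the endpoints, with signs, and so it gives only an inequality. That inequality is the source of Theorem \ref{main2}(b).

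\subsection{Four and more dimensions}

For $s\ge1$, define
\begin{equation}\label{mdef}
m(s):=\begin{cases}1,&d=3,\\ \log(es),&d=4,\\ s^{d-4},&d\ge5,\end{cases}
\qquad\qquad q(s):=\frac{s^{d-2}}{m(s)}.
\end{equation}
A random walk path of diameter $s$ has capacity of order $q(s)$. Thus $m(s)$ is the number of such paths needed to match the capacity of a cube of side $s$. When $d\ge4$, a tube can carry many crossings at once, and this changes the answer. (Lower bounds on the expected number of spanning clusters in high dimensions go back to \cite{Ben}.)

\begin{thm}\label{main3}
Let $d\ge4$. There exist $c,C\in(0,\infty)$ such that the following statements hold.
\begin{enumerate}
\item[(a)] $\bP(c\,m(n)\le N_n\le C\,m(n))\to1$ as $n\to\infty$.
\item[(b)] For $C\,m(n)\le M\le n^{d-1}$, it holds that $c\,I(n,M)\le-\log\bP(N_n\ge M)\le C\,I(n,M)$, where $I(n,M)$ is given in Table \ref{tab}.
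\end{enumerate}
\end{thm}

\begin{table}[h]
\begin{center}
\begin{tabular}{r|c|c|c}
&$d=3$&$d=4$&$d\ge5$\\ \hline
Scale $m(n)$ of $N_n$&$1$&$\log(en)$&$n^{d-4}$\\
Rate $I(n,M)$&$M^{3/2}$&$M^{4/3}\big(\log(en^3/M)\big)^{-1/3}$&$M^{4/3}n^{-(d-4)/3}$
\end{tabular}
\end{center}
\caption{The number of spanning clusters and the cost of its upper deviations.}\label{tab}
\end{table}

\subsection*{Organization of the paper}

Section \ref{sec:frame} states an assumption on crossings at a single scale and shows that it implies our upper bounds. Section \ref{sec:lerw} contains the estimates that we need for loop-erased random walks. The assumption is checked in Section \ref{sec:check}, and the lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:proofs} assembles the proofs of the three theorems.

\section{Framework for counting crossings}\label{sec:frame}

We use two consequences of the Feder--Mihail theorem \cite{FM}; see \cite[Chapters 4 and 10]{LP}. Here $\U$ is regarded as a random set of unoriented edges.
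\begin{enumerate}
\item[(NA)] If $f_1,\dots,f_j$ are non-negative increasing functions of $\U$ that depend on disjoint finite sets of edges, then $\bE\prod_if_i\le\prod_i\bE f_i$.
\item[(WD)] Let $V\subset\Z^d$ be finite, and let $\U_V$ be the UST of the graph in which $\Z^d\setminus V$ is identified to one vertex. An increasing event that depends on the edges incident to $V$ is at least as likely for $\U$ as for $\U_V$.
\end{enumerate}

For a cube $R$ of side $3w$, let $Z(R)$ be the largest number of disjoint paths of $\U$ that lie in $R$ and have diameter at least $w$. This is an increasing function of the edges in $R$.

\begin{assu}\label{a1}
There exist $\lambda>0$ and $C<\infty$ such that, for every $w\in\{1,2,4,\dots\}$ and every cube $R$ of side $3w$,
\[\bE\,e^{\lambda Z(R)}\le e^{C m(w)}.\]
\end{assu}

To treat all dimensions together, fix $n$ and set
\[F(a):=a^{d-1}m(n/a),\qquad 1\le a\le n.\]
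Then $F(1)=m(n)$ and $F(n)=n^{d-1}$, and it is elementary to check that
\begin{equation}\label{Fgrowth}
(b/a)^2\le F(b)/F(a)\le(b/a)^3,\qquad 1\le a\le b\le n.
\end{equation}
For $m(n)\le M\le n^{d-1}$, let $\ell=\ell(n,M)$ be the solution of $F(\ell)=M$. This is the aspect ratio of the optimal tubes. We have
\begin{equation}\label{rate}
c\,I(n,M)\le M\ell(n,M)\le C\,I(n,M).
\end{equation}
For $d\neq4$ this is an identity. For $d=4$ it holds because $\log(en^3/M)$ is comparable to $\log(en/\ell)$.

\begin{lem}\label{upper}
Suppose that Assumption \ref{a1} holds. There exist $c,C$ such that, if $Cm(n)\le M\le n^{d-1}$ and $\Lambda$ is a cube of side at most $5n$, then
\[\bP\left(\U\text{ contains $M$ disjoint paths in $\Lambda$ of diameter at least }n-1\right)\le e^{-cM\ell(n,M)}.\]
\end{lem}

\begin{proof}
Let $w\ge1$ be a power of two with $a:=n/w\ge2$. Partition $\Z^d$ into a grid of cubes of side $w$. Let $\mathcal Q$ be the set of those that meet $\Lambda$, so that $|\mathcal Q|\le Ca^d$. For $Q\in\mathcal Q$, let $\widetilde Q$ be the concentric cube of side $3w$.

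Take a path whose endpoints are at distance at least $n-1$. Follow it until it is at distance $w$ from its first vertex, start again from the next vertex, and repeat. This gives at least $\lfloor n/(w+1)\rfloor\ge a/4$ disjoint subpaths of diameter at least $w$. Each lies in $\widetilde Q$, where $Q$ contains its first vertex. Hence the event in the statement implies
\[\sum_{Q\in\mathcal Q}Z(\widetilde Q)\ge Ma/4.\]
Split $\mathcal Q$ into $3^d$ classes, within each of which the cubes $\widetilde Q$ are disjoint. By H\"older's inequality, (NA) and Assumption \ref{a1},
\[\bE\exp\Big\{\lambda3^{-d}\sum_{Q\in\mathcal Q}Z(\widetilde Q)\Big\}\le\exp\left\{Ca^dm(w)\right\}=\exp\{CaF(a)\}.\]
The probability in the statement is therefore at most $\exp\{-a(c'M-C'F(a))\}$ for some constants $c',C'$.

Fix $\delta\in(0,1/2)$ with $4C'\delta^2\le c'/2$, and choose $w$ so that $\delta\ell\le a\le2\delta\ell$. By \eqref{Fgrowth}, $\ell\ge(M/m(n))^{1/3}$, so $a\ge2$ if the constant $C$ in the statement is large. Again by \eqref{Fgrowth}, $F(a)\le4\delta^2M$. The bound becomes $\exp\{-c'\delta M\ell/2\}$.
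\end{proof}

\section{Loop-erased random walks}\label{sec:lerw}

The goal of this section is Proposition \ref{saturate}, which bounds the number of steps of Wilson's algorithm needed to make the forest hittable near a given cube.

\subsection{Notation and Wilson's algorithm}

We write $X$ for a simple random walk, $P_y$ for its law when started at $y$, and $\LE$ for chronological loop-erasure. Wilson's algorithm rooted at infinity \cite{Wil,BLPS} starts from the empty forest. At each step it runs a new walk until it hits the current forest, or forever if it never does, and adds the loop-erasure. We call the added path a \textbf{branch}, and orient it in the direction of travel. Starting points may be chosen using the previous steps and independent randomness. Once every vertex has been included, the result has the law of $\U$. We regard each walk as defined for all time, although only the part before it is stopped is used.

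Every vertex of the current forest has exactly one outgoing edge, and this edge belongs to exactly one branch. A branch ends either at infinity or at a vertex of an earlier branch.

\subsection{Capacity of random walk paths}

Let $G$ be the Green's function, so that $G(x,y)$ is comparable to $(1+\|x-y\|)^{2-d}$. For a finite set $A$ and $x\in A$, let $e_A(x)=P_x(X[1,\infty)\cap A=\emptyset)$, and set $\capa(A)=\sum_{x\in A}e_A(x)$. Capacity is monotone and subadditive, and a single point has capacity at most one. See \cite{Law,LL} for these facts and for the last-exit formula
\begin{equation}\label{lastexit}
h_A(y):=P_y(X\text{ hits }A)=\sum_{x\in A}G(y,x)e_A(x).
\end{equation}
Summing \eqref{lastexit} over a cube $Q$ of side at most $3s$ gives
\begin{equation}\label{average}
\sum_{y\in Q}h_A(y)\le Cs^2\capa(A).
\end{equation}
The same formula for the walk killed on leaving $B(y,2r)$ shows that, for $r\ge1$ and $A\subseteq B(y,r)$,
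\begin{equation}\label{hit}
P_y\left(X\text{ hits $A$ before leaving }B(y,2r)\right)\ge cr^{2-d}\capa(A).
\end{equation}
Capacity is the supremum of $2\sum_x\mu(x)-\sum_{x,y}\mu(x)G(x,y)\mu(y)$ over measures $\mu$ on the set. Taking $\mu=e_A+e_{A'}$ yields
\begin{equation}\label{union}
\capa(A\cup A')\ge\capa(A)+\capa(A')-2\sum_{y\in A'}e_{A'}(y)h_A(y).
\end{equation}
Finally, for $s\ge1$,
\begin{equation}\label{range}
\bE\capa\left(X[0,s^2]\right)\le Cq(s).
\end{equation}
For $d=3$ this holds because capacity is at most a constant times one plus the diameter. For $d\ge5$ it is trivial, and for $d=4$ it is proved in \cite{ASS}.

\begin{lem}\label{second}
Let $s\ge2$ be an integer, and let $\zeta$ be independent of $X$ with $\bP(\zeta\ge j)=(1-s^{-2})^j$. Let $Y$ be either $\capa(X[0,\zeta])$ or $\capa(X[0,\infty)\cap B(s))$. Then $\bE Y^2\le Cq(s)^2$ for every starting point of $X$.
\end{lem}

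\begin{proof}
In the first case, cut the path into pieces of $s^2$ steps. In the second, take a piece of $s^2$ steps starting at the first visit to $B(s)$, another starting at the first visit after that piece ends, and so on. In both cases the number of pieces is dominated by a geometric variable with bounded mean. Hence \eqref{range} gives $\bE Y\le C'q(s)$ for every starting point.

Now stop the walk when the capacity accumulated so far first exceeds $2C'q(s)$. This happens with probability at most $1/2$, and the overshoot is at most one. By subadditivity and the strong Markov property, $\bP(Y>j(2C'q(s)+1))\le2^{-j}$ for all $j\ge1$. Since $q(s)\ge1$, the result follows.
\end{proof}

\subsection{Hittability of loop-erased paths}

In the next two lemmas, $X$ starts at the origin. The first is a consequence of the hittability estimate that underlies \cite{ACHS}.

\begin{lem}\label{hit3}
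Let $d=3$. There exist $c_1>0$ and $L<\infty$ such that, for every $s\ge2$, the following holds with probability at least $3/4$: for every $T\le\infty$ with $\LE(X[0,T])\not\subseteq B(Ls)$,
\[\capa\left(\LE(X[0,T])\cap B(Ls)\right)\ge c_1s.\]
\end{lem}

\begin{proof}
Write $|\cdot|$ for the Euclidean norm. By \cite[Lemma 3.2]{SS} (see also \cite{Koz}), there exist $\theta>0$ and $C<\infty$ such that, for $r>s>1$, the following holds outside an event of probability $Cs/r$. For every finite $T$ such that $\LE(X[0,T])$ leaves $\{|x|\le r\}$, an independent walk from the origin hits $\LE(X[0,T])\cap\{s<|x|\le r\}$ with probability at least $1-(s/r)^\theta$.

Take $r=Ls$ with $L$ large. Since $G(0,x)\le C/s$ for $|x|>s$, the claim for finite $T$ follows from \eqref{lastexit}. It extends to $T=\infty$ because $\LE(X[0,T])\cap B(Ls)$ is eventually constant in $T$.
\end{proof}

In higher dimensions we use a theorem of Lyons, Peres and Schramm \cite[Lemma 1.2]{LPS}: if $X$ and $X'$ are independent transient Markov chains with the same transition probabilities, then
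\begin{equation}\label{lps}
\bP\left(\LE(X)\cap X'\ne\emptyset\right)\ge2^{-8}\,\bP\left(X\cap X'\ne\emptyset\right).
\end{equation}
This applies to walks killed at a constant rate, as one sees by sending a walk killed at $x$ along an infinite ray attached to $x$. The use of \eqref{lps} to bound the capacity of LERW follows Hutchcroft and Sousi \cite{HS}.

\begin{lem}\label{hit4}
Let $d\ge4$, and let $\zeta$ be as in Lemma \ref{second}. There exist $c_1>0$ and $L,s_1<\infty$ such that, for every integer $s\ge s_1$, there is a set $\eta\subseteq X[0,\zeta]$, determined by $(X,\zeta)$, for which the following hold simultaneously with probability at least $c_1$:
\[X[0,\zeta]\subseteq B(Ls),\qquad\capa(\eta)\ge c_1q(s),\qquad\eta\subseteq\LE(X[0,T])\ \text{ for all }T\in[\zeta,\infty].\]
\end{lem}

\begin{proof}
Put $t=s^2$, and let $(X',\zeta')$ be an independent copy of $(X,\zeta)$. Let $K_y$ be the number of pairs $i\le\zeta$, $j\le\zeta'$ with $X_i=y+X'_j$. Then $\sum_{y\in B(s)}\bE K_y\ge ct^2$, while
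\[\sum_{y\in\Z^d}\bE K_y^2\le4t^2\sum_{k\ge0}(k+1)(1-t^{-1})^kP_0(X_k=0)\le Ct^2\,\frac{s^2}{q(s)}.\]
By Cauchy--Schwarz, $\sum_{y\in B(s)}\bP(K_y>0)\ge cs^2q(s)$. Together with \eqref{lps} and \eqref{average}, this gives
\[\bE\capa\left(\LE(X[0,\zeta])\right)\ge c_2q(s)\]
for some $c_2>0$.

For $\eps>0$, let $\eta$ be the set of vertices of $\LE(X[0,\zeta])$ whose last visit by $X[0,\zeta]$ is at a time at most $\zeta-\eps t$. This is an initial segment of $\LE(X[0,\zeta])$. The remaining vertices are visited in the last $\eps t$ steps. By \eqref{range}, their expected capacity is at most $c_2q(s)/2$, provided $\eps$ is a small constant and $s$ is large. Thus $\bE\capa(\eta)\ge c_2q(s)/2$. By Lemma \ref{second} and the Paley--Zygmund inequality, there is $c_1>0$ with
\[\bP\left(\capa(\eta)\ge c_1q(s)\right)\ge3c_1.\]

Choose $L$ so that $X[0,\zeta]\subseteq B(Ls)$ with probability at least $1-c_1$. Since $d\ge4$, the probability that $X[\zeta,\infty)$ meets $X[0,\zeta-\eps t]$ tends to zero as $s\to\infty$. (For $d\ge5$ this is a first moment bound. For $d=4$ it follows from $\bP(X[0,n]\cap X[n+n/b,\infty)\ne\emptyset)\le C\log b/\log n$ for $2\le b\le n$; see \cite{Law} and \cite[Section 2]{LSW}.) So this probability is at most $c_1$ for $s\ge s_1$. When the two paths do not meet, no part of $\eta$ is erased after time $\zeta$.
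\end{proof}

\subsection{Saturating a cube}

Let $L$ be as in Lemma \ref{hit3} or Lemma \ref{hit4}. For a cube $Q$ of side $s$, let $Q^+$ be the set of vertices within distance $Ls$ of $Q$. Given $\kappa>0$, say that $Q$ is \textbf{saturated} by a forest $\mathcal T$ if
\[\capa(\mathcal T\cap Q^+)\ge\kappa s^{d-2}.\]
To \textbf{saturate} $Q$ means to perform steps of Wilson's algorithm from independent uniform points of $Q$, performing at least one, and stopping as soon as $Q$ is saturated.

\begin{prop}\label{saturate}
There exist $\kappa,\theta_0>0$ and $C<\infty$ such that the following holds for every cube $Q$ of side $s$ and every current forest. The number $J$ of walks used to saturate $Q$ satisfies
\[\bE\,e^{\theta J}\le e^{C\theta m(s)},\qquad0\le\theta\le\theta_0.\]
\end{prop}

\begin{proof}
Put $s_1=2$ when $d=3$. If $\kappa\le s_1^{2-d}\capa(\{0\})$, then $J=1$ whenever $s<s_1$. So assume that $s\ge s_1$, and that the current forest $\mathcal T$ does not saturate $Q$. Set $A=\mathcal T\cap Q^+$. Write the next walk as $v+X$, where $v$ is uniform in $Q$ and $X$ is an independent walk from the origin. By \eqref{average}, this walk hits $A$ with probability at most $C\kappa$.

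Let $d=3$. If the walk misses $A$, then its branch leaves $Q^+\supseteq B(v,Ls)$. By Lemma \ref{hit3}, the new branch alone saturates $Q$ with probability at least $3/4-C\kappa\ge1/2$, provided $\kappa$ is small.

Let $d\ge4$. If the walk misses $A$ and the event of Lemma \ref{hit4} occurs, then the walk is not stopped before time $\zeta$. Its branch therefore contains $v+\eta$, which is a subset of $Q^+$. Given $(X,\zeta)$, averaging over $v$ and applying \eqref{average} gives
\[\bE\Big[\sum_{y\in\eta}e_\eta(y)h_A(v+y)\,\Big|\,X,\zeta\Big]\le C\kappa\capa(\eta).\]
So this sum is at most $\capa(\eta)/4$, except with probability $4C\kappa$. By \eqref{union}, if $\kappa$ is small, then with probability at least $c_1/2$ the new branch increases $\capa(\mathcal T\cap Q^+)$ by at least $c_1q(s)/2$. At most $Cm(s)$ such increases are needed.

In both cases, $J$ is stochastically dominated by a sum of at most $Cm(s)$ independent geometric variables with a fixed parameter. The result follows.
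\end{proof}

We fix these values of $\kappa$ and $\theta_0$ from now on.

\section{Checking the assumption sufficient for the upper bounds}\label{sec:check}

\begin{prop}\label{check}
Assumption \ref{a1} holds.
\end{prop}

\begin{proof}
Let $w=2^K$, and let $R$ be a cube of side $3w$. Put $s_k=2^{-k}w$ and $r_k=k^2s_k$. Fix $k_0\ge1$, depending only on $d$, such that
\begin{equation}\label{k0}
\sum_{k>k_0}(4k^2)^d\cdot3r_k\le w/4.
\end{equation}
If $K\le k_0$, then $Z(R)$ is bounded by a constant. So we assume that $K>k_0$.

\medskip
\noindent\emph{Step 1: the order of the algorithm.} For $k_0\le k\le K$, let $R_k$ be the set of vertices within distance $\sum_{i=k+1}^K2r_i$ of $R$. The \textbf{cells of level $k$} are the cubes that meet $R_k$ in a fixed grid partition of $\Z^d$ into cubes of side $s_k$. There are at most $C2^{dk}$ of them. Colour these cells periodically, with a period of $4k^2$ cells in each coordinate direction. This uses $(4k^2)^d$ colours, and distinct cells of the same colour are at distance greater than $2r_k$.

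We run Wilson's algorithm by saturating the cells one after another. The levels are treated in the order $k_0,\dots,K$, and within a level the colours are treated one at a time. The cells of level $K$ are the vertices of $R$, so at the end every vertex of $R$ is in the forest.

A walk started from a cell of level $k>k_0$ is called \textbf{short} if it stays within distance $r_k$ of its starting point up to the time at which it is stopped. All other walks, including all those of level $k_0$, are called \textbf{long}. We use the same words for their branches.

\medskip
\noindent\emph{Step 2: long walks are rare.} Consider a walk of level $k>k_0$. While it is within distance $r_k$ of its starting point, it is in $R_{k-1}$. Every $y\in R_{k-1}$ lies in a cell of level $k-1$, and that cell has already been saturated. By \eqref{hit}, a walk from $y$ hits the current forest before leaving $B(y,(4L+4)s_k)$ with probability at least $c$. Iterating this bound, we obtain
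\begin{equation}\label{long}
\bP\left(\text{the walk is long}\mid\text{all previous walks}\right)\le Ce^{-ck^2}.
\end{equation}
After increasing $C$, this also holds for $k=k_0$.

For any walk $X$, let $S_0=0$, and let $S_{i+1}$ be the first time after $S_i$ at which $X$ is at distance at least $w/10$ from $X_{S_i}$. Let $D$ be the number of $i\ge1$ for which $X_{S_i}$ is within distance $w$ of $R$. From any such position, there is probability at least $c$ that a bounded number of these displacements takes the walk to distance $10w$ from $R$, and that it never comes back within distance $w$. Thus $D$ has an exponential tail, uniformly in $w$ and in the starting point.

Suppose that $a<b$, $X_a\in R$ and $\|X_a-X_b\|\ge w/4$. Then the first $S_i$ after $a$ lies in $(a,b]$, and it is counted by $D$. Disjoint subpaths of a loop-erasure correspond to disjoint time intervals of the walk. It follows that the branch of $X$ contains at most $D$ disjoint subpaths that lie in $R$ and have diameter at least $w/4$.

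\medskip
\noindent\emph{Step 3: crossings are carried by long branches.} We claim that
\begin{equation}\label{charge}
Z(R)\le\sum_{\text{long walks}}(1+D).
\end{equation}
Take $Z(R)$ disjoint paths as in the definition of $Z(R)$. Every vertex has one outgoing edge, so a path in the forest is the union of at most two oriented paths. Hence each of our paths contains an oriented path $P$ of diameter at least $w/2$.

Cut $P$ into consecutive pieces $P_1,\dots,P_j$ according to the branch containing each edge. Each piece belongs to an earlier branch than the piece before it. For $i<j$, the piece $P_i$ contains the last edge of its branch. If one of $P_1,\dots,P_{j-1}$ belongs to a long branch, we charge $P$ to that branch. Since the paths are disjoint, each branch receives at most one charge of this kind.

Now consider any sequence of consecutive pieces that all belong to short branches. If two adjacent pieces have the same level $k$ and the same colour, then their cells are within distance $2r_k$ of each other, and so they coincide. The pieces with a given level and colour are consecutive, because of the order of the algorithm. They therefore all come from one cell, and their union has diameter at most $2r_k+s_k\le3r_k$. By \eqref{k0}, the whole sequence has diameter at most $w/4$.

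If $P$ has not yet been charged, then this applies to $P_1,\dots,P_{j-1}$. Hence $P_j$ has diameter at least $w/4$. Its branch is long, since otherwise $P$ itself would have diameter at most $w/4$. We charge $P$ to this branch. By Step 2, each branch receives at most $D$ charges of this kind. This proves \eqref{charge}.

\medskip
\noindent\emph{Step 4: the exponential moment.} For each walk, set $\xi=(1+D)\mathbf 1_{\{\text{the walk is long}\}}$. Choose $\lambda>0$ so small that $\bE e^{4\lambda(1+D)}\le1+\theta_0$, uniformly in $w$ and the starting point. By \eqref{long} and Cauchy--Schwarz, a walk of level $k$ satisfies
\[\bE\left[e^{2\lambda\xi}\,\middle|\,\text{all previous walks}\right]\le1+\eps_k,\qquad\eps_k:=\min\{\theta_0,Ce^{-ck^2}\}.\]
Fix a cell of level $k$, and condition on all walks run before it is treated. Let $\xi_1,\dots,\xi_J$ correspond to the walks used to saturate it. Then $\prod_{i\le j\wedge J}\big(e^{2\lambda\xi_i}/(1+\eps_k)\big)$ is a supermartingale in $j$. By Cauchy--Schwarz and Proposition \ref{saturate},
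\[\bE\exp\Big\{\lambda\sum_{i=1}^J\xi_i\Big\}\le\left(\bE(1+\eps_k)^J\right)^{1/2}\le e^{C\eps_km(s_k)}.\]
This bound is uniform in the conditioning, so it can be multiplied over all cells. Using \eqref{charge} and $m(s_k)\le m(w)$, we conclude that
\[\bE\,e^{\lambda Z(R)}\le\exp\Big\{C\sum_{k\ge k_0}2^{dk}\eps_k\,m(w)\Big\}\le e^{C'm(w)}.\qedhere\]
\end{proof}

\section{Lower bounds on the probability of many crossings}\label{sec:lower}

\subsection{Spanning clusters}

For an integer $b\ge0$, let $\Lambda'=\{-b,\dots,n\}\times\{1,\dots,n\}^{d-1}$. Call a walk in Wilson's algorithm \textbf{successful} if:
\begin{itemize}
\item it starts at a vertex of $\Lambda'$ with $x_1\le0$;
\item every step by which it leaves $\Lambda'$ goes from $\{x_1=n\}$ to $\{x_1=n+1\}$;
\item it visits no vertex of $\Lambda'$ that was visited by an earlier walk.
\end{itemize}

\begin{lem}\label{success}
The number of successful walks is at most $N_n$.
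\end{lem}

\begin{proof}
A successful walk is not stopped in $\Lambda'$. Its branch therefore leaves $\Lambda'$, and does so through the face $\{x_1=n\}$. So the branch contains a path in $\Lambda_n$ between $\{x_1=1\}$ and $\{x_1=n\}$. Any path of $\U$ from this crossing to an earlier branch passes through the last vertex of the new branch, which lies outside $\Lambda_n$. Hence different successful walks give different spanning clusters.
\end{proof}

Let $w\le n/7$ be an integer, and take $b=4w$ and $i_*=\lceil n/w\rceil+3$. Choose $z\in\Z^{d-1}$ so that the ball of radius $3w$ around $z$ is contained in $\{1,\dots,n\}^{d-1}$. For $0\le i\le i_*$, set
\[z_i=((i-1)w,z),\qquad V_i=B(z_i,w),\qquad H_i=B(z_i,3w).\]
We call $\bigcup_iH_i$ a \textbf{tube}. It is contained in $B(2n)$, and its part in $\{x_1\le n\}$ is contained in $\Lambda'$. There is room for $\lfloor n/(7w)\rfloor^{d-1}$ disjoint tubes.

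\begin{lem}\label{tube}
There exist $\kappa'>0$ and $w_0,C_1,C<\infty$ such that the following holds for $w_0\le w\le n/7$. Suppose that $S\subset\Z^d$ satisfies $\capa(S\cap H_i)\le\kappa'w^{d-2}$ for all $i$. Then there is a point of $V_0$ from which, with probability at least $e^{-Cn/w}$, a walk $X$ has all of the following properties:
\begin{enumerate}
\item[(i)] $X[0,i_*w^2]$ lies in the tube and avoids $S$;
\item[(ii)] $X[i_*w^2,\infty)$ avoids $\Lambda'$;
\item[(iii)] $\capa(X[0,i_*w^2]\cap H_i)\le C_1q(w)$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By the invariance principle, there is $p>0$ such that, for $w\ge w_0$ and $y\in V_i$, a walk from $y$ stays in $H_i$ for $w^2$ steps and ends in $V_{i+1}$ with probability at least $p$. Call $y\in V_i$ \emph{safe} if $h_{S\cap H_i}(y)\le p/4$. By \eqref{average}, at most $C\kappa'w^d/p$ points of $V_i$ are not safe. We also have $P_y(X_{w^2}=y')\le Cw^{-d}$ for all $y,y'$. So, if $\kappa'$ is small, then $V_0$ contains a safe point, and the probability of ending at an unsafe point of $V_{i+1}$ is at most $p/4$. By \eqref{range}, there is a constant $C_2$ such that $\capa(X[0,w^2])\le C_2q(w)$ except with probability $p/4$.

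Consequently, from a safe point of $V_i$, the following happens with probability at least $p/4$. The walk stays in $H_i\setminus S$ for $w^2$ steps, it ends at a safe point of $V_{i+1}$, and this piece of its path has capacity at most $C_2q(w)$. Apply this for $i=0,\dots,i_*-1$. Each $H_i$ meets at most $13$ of the pieces, so we obtain (i) and (iii), with $C_1=13C_2$, with probability at least $(p/4)^{i_*}$.

The walk then has first coordinate at least $n+w$. By the gambler's ruin estimate, it reaches $\{x_1=3n\}$ before $\{x_1=n\}$ with probability at least $w/(2n)$. From there it avoids $\Lambda'$ forever with probability at least $c$. This gives (ii).
\end{proof}

\begin{prop}\label{lower}
For $n\ge2$ and $m(n)\le M\le n^{d-1}$, it holds that $\bP(N_n\ge M)\ge e^{-CM\ell(n,M)}$.
\end{prop}

\begin{proof}
We may assume that $M$ is an integer. Let $w=\lfloor n/(A\ell)\rfloor$, where $A\ge7$ is a large constant.

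Suppose first that $w\ge w_0$, so that $A\ell\le n/w\le2A\ell$. In a given tube, apply Lemma \ref{tube} repeatedly, taking $S$ to be the union of the paths $X[0,i_*w^2]$ of the previous walks in that tube. As long as all of these walks have satisfied (i)--(iii), the hypothesis of the lemma is valid for
\[1+\left\lfloor\kappa'm(w)/C_1\right\rfloor\ge c\,m(w)\]
walks. Using all the disjoint tubes, and then \eqref{Fgrowth}, the total number of walks that can be run in this way is at least
\[c(n/w)^{d-1}m(w)=cF(n/w)\ge cA^2M.\]
This is at least $M$ if $A$ is large. Run $M$ of these walks. With probability at least $e^{-CMn/w}$, all of them satisfy (i)--(iii). In that case they are all successful, and Lemma \ref{success} gives the result.

If $w<w_0$, then $\ell\ge n/(Aw_0)$. Take $b=0$, and start $M$ walks from distinct vertices of $\Lambda'\cap\{x_1=0\}$. With probability at least $(c(2d)^{-3n})^M\ge e^{-CM\ell}$, each of them goes straight to $\{x_1=3n\}$ and never returns to $\Lambda'$. These walks are all successful.
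\end{proof}

\begin{prop}\label{typical}
If $d\ge4$, then there is $c>0$ such that $\bP(N_n\ge c\,m(n))\to1$ as $n\to\infty$.
\end{prop}

\begin{proof}
Take $w=\lfloor n/7\rfloor$ and a single tube. We run $k=\lfloor\eps m(n)\rfloor$ walks, where $\eps>0$ is a small constant; note that $k\to\infty$. Before each walk, let $S$ be the union of the full ranges of all previous walks. If $S$ satisfies the hypothesis of Lemma \ref{tube}, then we use the starting point given by that lemma, and the walk is successful with conditional probability at least $c$. Otherwise we start it at the origin.

Let $Y_j$ be the capacity of the part of the range of the $j$th wal k that lies in $B(2n)$. By Lemma \ref{second}, its conditional second moment is at most $Cq(n)^2$. By Chebyshev's inequality for martingales, with probability $1-O(1/k)$,
\[\sum_{j\le k}Y_j\le Ckq(n)\le C\eps n^{d-2}.\]
For $\eps$ small, this implies that the hypothesis of Lemma \ref{tube} never fails. By comparison with a binomial variable, at least $ck/2$ walks are successful with probability tending to one. Lemma \ref{success} completes the proof.
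\end{proof}

\subsection{Crossings of an annulus}

\begin{prop}\label{fomin}
Let $d=3$ and $k\ge1$, and put $\nu=\sum_{j=0}^{k-1}\lfloor\sqrt j\rfloor$. There is $c_k>0$ such that, for every integer $t\ge2$,
\[\liminf_{r\to\infty}\pi_k(r,tr)\ge c_kt^{-\nu}.\]
\end{prop}

\begin{proof}
The homogeneous harmonic polynomials of degree $i$ on $\mathbb R^3$ form a space of dimension $2i+1$. So we can choose linearly independent homogeneous harmonic polynomials $p_1,\dots,p_k$ of degrees $\nu_j=\lfloor\sqrt{j-1}\rfloor$, and these degrees sum to $\nu$. On polynomials, the discrete Laplacian equals a multiple of the continuous Laplacian plus terms of lower degree. The continuous Laplacian maps the homogeneous polynomials of degree $i$ onto those of degree $i-2$. Correcting one degree at a time, we find discrete harmonic polynomials $f_j$ with leading parts $p_j$.

Choose $u_1,\dots,u_k\in(-1,1)^3$ with $\det(p_j(u_i))\ne0$, and let $x_i\in B(r)$ be a nearest lattice point to $ru_i$. Then
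\begin{equation}\label{det}
\det\left(f_j(x_i)\right)=r^\nu\left(\det(p_j(u_i))+o(1)\right)\qquad\text{as }r\to\infty.
\end{equation}

Let $X^1,\dots,X^k$ be independent walks from $x_1,\dots,x_k$, stopped on leaving $V=\{x:\|x\|<tr\}$, and let $Y_1,\dots,Y_k$ be their endpoints. Define
\[E=\left\{X^{i'}\cap\LE(X^i)=\emptyset\text{ for all }i<i'\right\}.\]
Fomin's identity \cite{Fom} states that, for any boundary vertices $y_1,\dots,y_k$,
\[\det\left(\bP(Y_i=y_j)\right)=\sum_\sigma\operatorname{sgn}(\sigma)\,\bP\left(E\cap\{Y_i=y_{\sigma(i)}\text{ for all }i\}\right),\]
where the sum is over permutations. Multiply by $\prod_jf_j(y_j)$ and sum over $y_1,\dots,y_k$. Since each $f_j$ is discrete harmonic, we get
\[\det\left(f_j(x_i)\right)=\bE\left[\mathbf 1_E\det\left(f_j(Y_i)\right)\right].\]
The right-hand side is at most $C_k(tr)^\nu\,\bP(E)$ in absolute value. By \eqref{det}, $\liminf_r\bP(E)\ge c_kt^{-\nu}$.

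On $E$, Wilson's algorithm for $\U_V$ produces $k$ disjoint paths from $B(r)$ to $\{\|x\|=tr\}$. The existence of such paths is an increasing event, so (WD) gives $\pi_k(r,tr)\ge\bP(E)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By Proposition \ref{check}, the conclusion of Lemma \ref{upper} holds for every $d\ge3$.

\begin{proof}[Proof of Theorem \ref{main1}]
Distinct spanning clusters contain disjoint paths in $\Lambda_n$ of diameter $n-1$. When $d=3$, we have $m(n)=1$ and $\ell(n,M)=\sqrt M$. Lemma \ref{upper} thus gives the upper bound for $M$ larger than a constant, and the prefactor $C$ covers the remaining values. The lower bound is Proposition \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The event defining $\pi_k(r,R)$ is increasing. By passing to minimal subpaths, we see that it depends only on edges with one endpoint of norm less than $R$ and one endpoint of norm greater than $r$. Hence (NA) gives
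\begin{equation}\label{submult}
\pi_k(r,R')\le\pi_k(r,R)\,\pi_k(R,R'),\qquad r<R<R'.
\end{equation}
It follows that $t\mapsto\limsup_r\pi_k(r,tr)$ is submultiplicative on the integers. It is also non-increasing, so the limit $\gamma_k$ exists. Part (b) is now immediate from Proposition \ref{fomin}.

For part (a), note that at most $26r^2$ vertices have norm $r$. Thus $\pi_k(r,2r)=0$ unless $k\le26r^2$. In the latter case, and for $k$ larger than a constant, we apply Lemma \ref{upper} with $n=r$, $\Lambda=B(2r)$ and $M=\lceil k/26\rceil$. This gives $\pi_k(r,2r)\le e^{-ck^{3/2}}$ for all $r\ge1$. Applying \eqref{submult} over $\lfloor\log_2(R/r)\rfloor$ dyadic annuli completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Part (b) follows from Lemma \ref{upper}, Proposition \ref{lower} and \eqref{rate}. Taking $M=\lceil Cm(n)\rceil$ in Lemma \ref{upper} gives $\bP(N_n\ge M)\le e^{-cm(n)}$, which tends to zero when $d\ge4$. Together with Proposition \ref{typical}, this proves part (a).
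\end{proof}

\appendix
\section{List of symbols}\label{symbols}

\begin{tabular}{ll}
$\U$, $\U_V$ & Uniform spanning forest of $\Z^d$; wired UST of a finite set $V$.\\
$N_n$ & Number of spanning clusters of the cube $\Lambda_n$.\\
$\pi_k(r,R)$, $\gamma_k$ & Probability of $k$ disjoint crossings of an annulus; its exponent.\\
$m(s)$, $q(s)$ & The scale functions defined at \eqref{mdef}.\\
$\ell(n,M)$ & Solution of $\ell^{d-1}m(n/\ell)=M$.\\
$Z(R)$ & Largest number of disjoint paths of diameter at least $w$ in a cube $R$ of side $3w$.\\
$e_A$, $h_A$, $\capa(A)$ & Equilibrium measure, hitting probability and capacity of $A$.\\
$Q^+$ & Set of vertices within distance $Ls$ of a cube $Q$ of side $s$.
\end{tabular}

\end{document}
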